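\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newcommand\T{\mathbb{T}}
\newcommand\R{\mathbb{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cX{\mathcal{X}}
\newcommand\cM{\mathcal{M}}
\newcommand\cR{\mathcal{R}}
\newcommand\cD{\mathcal{D}}
\renewcommand\Im{\operatorname{Im}}

\title[The Hubbard model on homogeneous trees]
{Fermi liquid ground states\\ for the Hubbard model on homogeneous trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Hubbard model on homogeneous trees (Bethe lattices) of any degree $q+1\ge3$, for any chemical potential inside the band and for a weak interaction of either sign. We first prove that the cavity recursion converges along a suitable sequence of subtrees, in a range of couplings which does not depend on the temperature. This yields equilibrium states and ground states which are invariant under all automorphisms of the tree. Our main result is that these ground states are \textit{Fermi liquids}: their occupation function is continuous except at a Fermi momentum, where it has a jump $Z>0$. Such a jump was observed numerically, in degree $3$, by Lunts, Georges, Stoudenmire and Fishman. On Euclidean lattices the corresponding statement is expected to fail, because of the Kohn--Luttinger instability, and the zero temperature construction of Feldman, Kn\"orrer and Trubowitz requires a hopping which breaks time reversal symmetry. No such assumption is needed on trees.
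\end{abstract}

\maketitle

\section{Introduction}

The Hubbard model on the lattice $\mathbb{Z}^d$
\begin{equation}\label{H}
H=-\sum_{x,\sigma}\sum_{y\sim x}a_{x\sigma}^*a_{y\sigma}
-\mu\sum_{x,\sigma}n_{x\sigma}+U\sum_xn_{x\uparrow}n_{x\downarrow},
\qquad n_{x\sigma}=a^*_{x\sigma}a_{x\sigma},
\end{equation}
is the basic model of interacting electrons in a solid. When $U=0$, the mean occupation $n(k)$ of the momentum $k$ in the ground state is the indicator function of the Fermi sea. According to Landau's theory of metals, the interaction reduces this discontinuity without destroying it:
\begin{equation}\label{jump}
n(k_F-0)-n(k_F+0)=Z>0.
\end{equation}
A ground state with this property is called a \textit{Fermi liquid}, and $Z$ is its \textit{quasiparticle weight}.

The rigorous theory at weak coupling rests on renormalization group methods. Its main conclusions are the following:
\begin{itemize}
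\item on $\mathbb{Z}$, for $U>0$ and away from half filling, the ground state is a Luttinger liquid, with anomalous exponents instead of a jump (Benfatto, Falco \& Mastropietro \cite{BFM});
\item on $\mathbb{Z}^2$, at low density, Fermi liquid behavior holds at temperatures above $e^{-\mathrm{const}/|U|}$ (Benfatto, Giuliani \& Mastropietro \cite{BGM}, after the work of Disertori \& Rivasseau \cite{DR} in the continuum);
\item on the half filled honeycomb lattice, where the density of states vanishes at the Fermi level, one can reach zero temperature (Giuliani \& Mastropietro \cite{GM});
\item \eqref{jump} holds at zero temperature for planar models whose Fermi curve is asymmetric under $k\mapsto-k$ (Feldman, Kn\"orrer \& Trubowitz \cite{FKT}).
\end{itemize}
The restrictions in the second and fourth items are not believed to be technical. Kohn \& Luttinger \cite{KL} argued that, in the presence of time reversal symmetry, even a repulsive interaction produces superconductivity at low enough temperature.

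This raises the question whether \eqref{H} has a Fermi liquid ground state on some other homogeneous graph, at a Fermi level where the density of states is positive. We shall answer it for the homogeneous trees $\T$ of degree $q+1\ge3$, where Fourier analysis is replaced by spherical analysis and momentum by an angle $k\in[0,\pi]$. In the limit $q\to\infty$, this model is the standard example of dynamical mean field theory \cite{GKKR}. For $q=2$, Lunts, Georges, Stoudenmire \& Fishman \cite{LGSF} found the jump \eqref{jump} in the doped model by tensor network computations. We know of no earlier proof, for any finite $q$ and any $U\ne0$.

Let $q\ge2$ and $\mu=-2\sqrt q\cos k_0$ with $0<k_0<\pi$. We begin by constructing the states (Theorem \ref{states}).

\begin{quote}
\textbf{Equilibrium states.}
\textit{There exist $U_0>0$ and finite sets $\Lambda_n\uparrow\T$ such that, for $-U_0<U<U_0$ and for every inverse temperature $\beta\ge1$, the KMS state of the model with interaction restricted to $\Lambda_n$ converges to an invariant KMS state $\varrho_\beta$ of \eqref{H}. Every limit point $\varrho$ of $\varrho_\beta$, as $\beta\to\infty$, is an invariant ground state.}
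\end{quote}

Our main result describes these ground states (Theorem \ref{main}).

\begin{quote}
\textbf{Fermi liquid property.}
\textit{Let $n(k)$ be the spherical transform of $\varrho(a^*_{y\uparrow}a_{x\uparrow})$. There exists $k_F=k_0+O(U)$ such that $n$ is continuous on $[0,\pi]\smallsetminus\{k_F\}$ and satisfies \eqref{jump} with $Z\ge1-C|U|$. Moreover $Z<1$ if $U\ne0$.}
\end{quote}

Ground states are understood in the usual sense of infinite systems: no local operation lowers the energy. We do not claim uniqueness. Boundary conditions have a strong influence on a tree, and an antiferromagnetic solution is found at half filling in \cite{LGSF}.

Let us describe the method and its sources. The free Green function decays like $q^{-d/2}$ with the distance $d$, so that it belongs to $\ell^p$ for every $p>2$, uniformly in the frequency. Hence all many--body terms are short range and only the quadratic term is marginal. We exploit this through the quantum cavity recursion, which comes from the physics literature \cite{LSS}, \cite{STZ}. Perturbing the free fixed point of a tree recursion is also the strategy of Klein \cite{Kl} for the Anderson model. The main obstacle at zero temperature is the nonintegrable decay $1/\tau$ in imaginary time. To overcome it, we realize Grassmann variables as bounded operators, as in \cite{OS}, \cite{ABDG}, \cite{DFG}, and we introduce an algebra of such variables on whose odd part the Hilbert transform is bounded. Together with the tree formula of Brydges \& Kennedy \cite{BK}, this replaces the renormalization group. Regularity at the Fermi level is then deduced from a Ward identity, of the kind used formally by Luttinger \& Nozi\`eres \cite{LN}.

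Unless otherwise stated, constants depend only on $q$ and $\mu$, and in particular not on $\beta\ge1$. The number $U_0$ will be decreased finitely many times.

\section{Homogeneous trees}

We refer to \cite{FN} for harmonic analysis on $\T$. Let $\mathbb{A}$ be the adjacency operator and write its spectrum as $\{2\sqrt q\cos k\mid 0\le k\le\pi\}$. A bounded operator $K$ on $\ell^2(\T)$ which commutes with all automorphisms is a function $\widehat K(k)$ of $\mathbb{A}$, and its kernel $K(d)$ depends only on the distance. Since the spherical functions are bounded by $(1+d)q^{-d/2}$, we have
\begin{equation}\label{symbol}
|\widehat K(k)|\le C\sum\nolimits_{d\ge0}(1+d)\,q^{d/2}\,|K(d)|,
\end{equation}
and $\widehat K$ is continuous if the sum is finite. For $0<|z|<q^{-1/2}$,
\begin{equation}\label{resolvent}
(z^{-1}+qz-\mathbb{A})^{-1}(d)=\frac{z^{d+1}}{1-z^2}\,.
\end{equation}
A \textit{branch} is one of the two rooted trees obtained by removing an edge. For real $\omega\ne0$, the resolvent $(i\omega-\mu-\mathbb{A})^{-1}$ of a branch takes at the root the value $g(\omega)$ defined by
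\begin{equation}\label{g}
g^{-1}+q\,g=i\omega-\mu,\qquad|g|<q^{-1/2}.
\end{equation}
The diagonal value on $\T$ is $g'=g/(1-g^2)$. The function $g$ extends analytically across $0$ from either side, with $g(\pm0)=q^{-1/2}e^{\mp ik_0}$. In particular $qg^2$ stays away from $1$.

We use the following standard facts about quantum lattice systems \cite[Sections 5.2--5.4 and 6.2]{BR}. If the interaction in \eqref{H} is restricted to a finite set $\Lambda$, the dynamics is a bounded perturbation of the free one and has a unique $\beta$--KMS state $\varrho_{\beta,\Lambda}$. Its imaginary time correlations are bounded by the product of the norms of the observables. They are quotients of two Dyson series, which are entire in $U$, the denominator being positive for real $U$. As $\Lambda\uparrow\T$, the dynamics converges strongly to the Hubbard dynamics $\alpha_t$. Weak limits of KMS states are KMS states, or ground states if $\beta\to\infty$.

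For a stationary state $\varrho$, write
\begin{equation}\label{spectral}
\varrho\bigl(\{\alpha_t(a_{x\uparrow}),a^*_{y\uparrow}\}\bigr)=\int e^{-it\varepsilon}\,\mathsf M_{xy}(d\varepsilon),
\qquad G(\omega)=\int\frac{\mathsf M(d\varepsilon)}{i\omega+\varepsilon}\,.
\end{equation}
Here $\mathsf M$ is a positive operator valued measure on $\ell^2(\T)$ of total mass $1$. The entries of $G(\omega)$ are Laplace transforms of the left hand side. Hence they pass to the above limits, locally uniformly in $\omega\neq0$. For a $\beta$--KMS state and a \textit{Matsubara frequency} $\omega\in\frac\pi\beta(2\mathbb{Z}+1)$, $G(\omega)$ is the Fourier coefficient of the imaginary time two--point function. If $\varrho$ is invariant, $\widehat{\mathsf M}$ is a family of probability measures $\nu_k$, defined for almost every $k$. If it is moreover a ground state, the two terms of the anticommutator have their spectra in $\varepsilon\ge0$ and $\varepsilon\le0$ respectively, so that
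\begin{equation}\label{occupation}
\nu_k((-\infty,0))\le n(k)\le\nu_k((-\infty,0]).
\end{equation}

Let us next write the Dyson series in Grassmann form. A field $\psi$ has four components $\psi_\sigma(\tau),\bar\psi_\sigma(\tau)$, which are $\beta$--antiperiodic. Set $e_\omega(\tau)=e^{i\omega\tau}$. A multiplier $m$ acts on $\psi_\sigma$ by $m\,e_\omega=m(\omega)e_\omega$ and on $\bar\psi_\sigma$ by transposition. We write $\bar\psi m\psi=\sum_\sigma\int_0^\beta\bar\psi_\sigma\,m\psi_\sigma\,d\tau$, and $d\mu_m$ for the Gaussian integral with covariance $m$, whose kernel is evaluated at $\tau=-0$ for equal times. Set
\[
V(\psi)=-U\int_0^\beta\bar\psi_\uparrow\psi_\uparrow\bar\psi_\downarrow\psi_\downarrow\,d\tau,
\qquad\Gamma(\eta)=\bar\eta g\eta .
\]
\textit{Functionals are taken modulo constants and are normalized to vanish at $0$.}

Consider a branch with interaction in a finite set $\Lambda$ containing the root, and let $|x|$ be the distance to the root. As a formal series in $U$, the generating functional of the correlations at the root is $e^{\Gamma+W}$, where
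\[
W(\eta)=\log\int\exp\sum\nolimits_{x\in\Lambda}V(\psi_x+g^{|x|+1}\eta)\,d\mu(\psi)
\]
and the covariance is the resolvent of the branch. By Schur's complement formula, this resolvent is the sum of the kernel $g^{|x|+|y|+1}$ and of the resolvents of the $q$ subbranches. If $W^{(1)},\dots,W^{(q)}$ are the functionals of the subbranches, we obtain the \textit{cavity recursion}
\begin{equation}\label{cavity}
W=\cR\Bigl(\sum_iW^{(i)}\Bigr),\qquad
\cR(W)(\eta)=\log\int e^{(V+W)(g\eta+\psi)}\,d\mu_g(\psi).
\end{equation}
At a vertex of $\T$ the same formula holds with $q+1$ branches and with $g'$ instead of $g$. We denote the corresponding map by $\cR'$. The derivatives of $\cR$ with respect to $W$ are the cumulants for the normalized weight in \eqref{cavity}, regarded as functionals of $\eta$.

\section{Multiplier and cumulant estimates in imaginary time}

Our aim in this section is to find a Banach space on which $\cR$ is analytic, uniformly in $\beta$.

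Let $\mathfrak h$ be the space of antiperiodic $\ell^2$--valued functions which are square integrable on $[0,\beta]$. Let $\mathfrak F$ be the fermionic Fock space over $\mathfrak h\oplus\mathfrak h$, with annihilation operators $\mathsf a_\pm$, vacuum $v_0$ and number operator $\mathsf N$. The operators
\[
\xi(f)=\mathsf a_+^*(f)+\mathsf a_-(\bar f),\qquad
\bar\xi(f)=\mathsf a_-^*(f)-\mathsf a_+(\bar f)
\]
all anticommute. Their vacuum expectations obey Wick's rule, with $\langle\xi(f)\bar\xi(f')\rangle=\int_0^\beta f\cdot f'$. For a polynomial $X$ in these operators, set $\|X\|_{(\rho)}=\|\rho^{\mathsf N}Xv_0\|$. In the product of two homogeneous Wick polynomials of degrees $m,n$ and of norm $\|\cdot\|_{(1)}=1$, the term with $p$ contractions has norm at most
$\bigl[\binom mp\binom np\binom{m+n-2p}{m-p}\bigr]^{1/2}\le2^{m+n-p}$.
Summing over $p,m,n$, we get
\begin{equation}\label{hyper}
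\|XY\|_{(\rho)}\le3\,\|X\|_{(4\rho)}\|Y\|_{(4\rho)}\qquad(\rho\ge1).
\end{equation}

Set $\rho_r=4^{3-r}$ for $r=1,2,3$. Let $X$ act on $\mathfrak F^3$ by $\bigoplus_r\rho_r^{\mathsf N}X\rho_r^{-\mathsf N}$, and let $\mathcal G$ be the closure of the polynomials in the operator norm. An element of $\mathcal G$ is \textit{supported} in $I\subset\R$ if it is a limit of polynomials whose test functions are supported in $I+\beta\mathbb{Z}$. If the $X_i$ are odd and have disjoint supports modulo $\beta$, then $\{X_i,X_j^*\}=0$ for $i\ne j$. Hence
\begin{equation}\label{orthogonal}
\Bigl\|\sum X_i\Bigr\|^2\le\Bigl\|\sum\{X_i,X_i^*\}\Bigr\|\le2\sum\|X_i\|^2.
\end{equation}

\begin{definition}
All functions below are $2\beta$--periodic. A continuous function $X:\R\to\mathcal G$ has level $j\ge0$ if every $X(\tau)$ is supported in $[\tau-2^j,\tau+2^j]$. In this case, set
\[
|X|_j=\sup_\tau\|X(\tau)\|+\sup_{|I|=2^j}\ \sup_{\|v\|=1}\Bigl(\int_I\|X(\tau)v\|^4d\tau\Bigr)^{1/4},
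\]
where $I$ is an interval and $v\in\mathfrak F^3$. Let $\cX_0$ be the space of sums $\sum X_j$, with $X_j$ of level $j$, normed by $\inf\sum|X_j|_j$. For $r=1,2,3$, let $\cX_r$ be the space $L^{6/r}$, for the normalized measure on a period, with values in the Hilbert space defined by $\|\cdot\|_{(\rho_r)}$. Given three more Grassmann generators $\vartheta_1,\vartheta_2,\vartheta_3$, set
\[
\cX=\bigoplus\nolimits_{S\subset\{1,2,3\}}\vartheta_S\,\cX_{|S|},\qquad\vartheta_S=\prod\nolimits_{i\in S}\vartheta_i,
\]
with the sum of the norms.
\end{definition}

The projections onto even or odd elements, and onto periodic or antiperiodic functions, preserve levels and are contractions. The components with $S\ne\emptyset$ will be needed only in Section \ref{quasi}.

\begin{lemma}\label{algebra}
For $X_i\in\cX$ and $s_i\in\R$,
\[
\Bigl\|\prod_{i=1}^nX_i(\cdot+s_i)\Bigr\|\le C^n\,(1+\max|s_i|)^{1/4}\prod_{i=1}^n\|X_i\|.
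\]
\end{lemma}

\begin{proof}
In a component with $S\ne\emptyset$, at most three factors lie outside $\cX_0$. They are handled by \eqref{hyper} and H\"older's inequality, and the other factors by their operator norms. For $S=\emptyset$, we may assume that each $X_i$ is even or odd, of level $j_i$. As the factors commute up to sign, we may also assume that $j_n$ is the largest level. The product has a level $j\ge j_n$ with $2^{j-j_n}\le2(1+\max|s_i|)$. It remains to bound the first $n-1$ factors by their supremum, and to cover an interval of length $2^j$ by $2^{j-j_n}$ intervals of length $2^{j_n}$.
\end{proof}

Consider the Banach algebra of multipliers $\cM=\mathbb{C}+H^1(\R\smallsetminus\{0\})$. Its elements may jump at $0$, and they are invertible as soon as they are bounded away from $0$. It contains $g$, $g'$ and $c(\omega)=(1+i\omega)^{-1}$.

\begin{prop}\label{multiplier}
If $m\in\cM$ and if $X\in\cX$ is odd and antiperiodic, then
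$\|mX\|\le C\|m\|_{\cM}\|X\|$.
\end{prop}

\begin{remark}
The norm of $\cX_0$ dominates the supremum norm, for which a multiplier with a jump has norm of order $\log\beta$ on scalar functions. The gain comes from \eqref{orthogonal}.
\end{remark}

\begin{proof}
Up to a constant and to a multiple of $m_0(\omega)=e^{-\omega}1_{\omega>0}$, the multiplier $m$ belongs to $H^1(\R)$. The kernel $K$ on $\R$ of such a multiplier satisfies $\int(1+|s|)^{1/4}|K(s)|\,ds\le C\|m\|_{H^1}$, and Lemma \ref{algebra} applies with $n=1$. We are left with $m_0$, which is the convolution over $|s|\le\beta/2$ with
\[
K(s)=\frac1{2\beta\sinh\frac{\pi(1-is)}\beta}=\frac1{2\pi(1-is)}+O\Bigl(\frac1\beta\Bigr).
\]
Thus $|K(s)|\le C/(1+|s|)$. Moreover $K$ differs from $\frac i{2\pi s}1_{|s|\ge1}$ by a function of bounded $L^1$ norm on $|s|\le\beta/2$. By the M.~Riesz theorem for truncated Hilbert transforms, all symmetric truncations of $K$ are uniformly bounded on Hilbert space valued $L^p$, for each $1<p<\infty$. This settles the components with $S\ne\emptyset$.

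Assume now that $X$ has level $j$. The region $|s|\le2^j$ contributes a function of level $j+1$ and of norm at most $C|X|_j$. Here we use the $L^4$ bound just mentioned and, for the supremum, H\"older's inequality with $K\in L^{4/3}$. Consider next the region $2^{l-1}<|s|\le\min(2^l,\beta/2)$ with $l>j$, and cut it into $O(2^{l-j})$ intervals $J$ of length $2^j$, except for the last ones. Each operator $\int_JK(s)X(\tau-s)\,ds$ is odd, is supported within distance $2^j$ of $\tau-J$, and has norm at most $C2^{-l}2^{3j/4}|X|_j$. These operators fall into a bounded number of families with disjoint supports. By \eqref{orthogonal}, their sum $Y_l(\tau)$ satisfies
\[
\|Y_l(\tau)\|\le C\,2^{-l/2}\,2^{j/4}\,|X|_j,
\qquad\text{hence}\qquad
|Y_l|_{l+1}\le C\,2^{-(l-j)/4}\,|X|_j .
\]
We conclude by summing over $l$.
\end{proof}

From now on, a \textit{field} $\Phi$ is an odd antiperiodic element of $\cX^4$. Set $\theta=q^{-1/3}$. Since $\|g^n\|_{\cM}\le C(1+n)q^{-n/2}$, we may replace the norm of fields by the uniformly equivalent norm $\sup_{n\ge0}\theta^{-n}\|g^n\Phi\|$. Then
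\begin{equation}\label{theta}
\|g\,\Phi\|\le\theta\,\|\Phi\|.
\end{equation}

\begin{corollary}\label{gaussian}
Let $\mathsf C$ be a multiplier in $c^2\cM$, or a $2\times2$ matrix of such multipliers. There exists a Gaussian field (or pair of fields) $\Psi$ with covariance $\mathsf C$ and $\|\Psi\|\le C(1+\|c^{-2}\mathsf C\|_{\cM})$. It can be taken independent of any given field, and integration with respect to $\Psi$ does not increase norms.
\end{corollary}

\begin{proof}
The kernel of $c$ on $\R$ is $e^{-s}1_{s>0}$. Cutting it dyadically, we see that $c\,\xi$ and $c\,\bar\xi$ are bounded in $\cX_0$, for the noise $\xi,\bar\xi$ associated with any unit vector of $\ell^2$. Choose orthogonal vectors for the different components, and take $(c^{-2}\mathsf C)\,c\,\xi$ and $c\,\bar\xi$ as the unbarred and barred parts of $\Psi$.

For independence, embed $\ell^2$ as the first summand of $\ell^2\oplus\ell^2\simeq\ell^2$ and build $\Psi$ on the second one. This replaces $X$ by $X\otimes1$. The norm $|X|_j$ is unchanged, because $\|X(\cdot)v\|_{L^4}^2=\|\langle v,X^*Xv\rangle\|_{L^2}$ extends to a convex function of the state. Integration with respect to $\Psi$ is the compression to the vacuum of the second factor. It preserves levels, commutes with $g$ and decreases all our norms.
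\end{proof}

A \textit{polynomial} is a finite sum of functionals
\begin{equation}\label{polynomial}
F(\phi)=\int_0^\beta d\tau\,e_\nu(\tau)\int K(ds)\prod_{i=1}^n\phi_{\alpha_i}(\tau+s_i),
\end{equation}
where $K$ is a finite measure, the $\phi_{\alpha_i}$ are components of $\phi$, and the integrand is $\beta$--periodic. We allow coefficients in the algebra generated by the $\vartheta_i$. Let $\nabla F$ collect the derivatives with respect to $\bar\phi_\sigma(\tau)$ and $\phi_\sigma(\tau)$, in this order. If $F$ is even, $\nabla F$ maps fields to fields, and $\nabla(F\circ g)=g\,(\nabla F)\circ g$.

The covariances which we shall need are
\[
\mathsf C(m)=\begin{pmatrix}m-c&mg\\mg&mg^2\end{pmatrix}\quad(m=g,g'),
\qquad
g_n=\sum_{i=1}^ng^{2i+1}\quad(1\le n\le\infty).
\]
They form a bounded set in $c^2\cM$, since $g=(i\omega-\mu)^{-1}+O(\omega^{-3})$ is analytic at infinity. Let $\gamma$ bound the corresponding Gaussian fields and fix $R$ such that
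\begin{equation}\label{radius}
\theta(R+1)+\gamma+1\le R.
\end{equation}

\begin{definition}
$\cF$ is the completion of the space of functionals $W=F\circ g$, with $F$ an even polynomial, for the norm $\|W\|=\sup_{\|\Phi\|<R}\|\nabla F(\Phi)\|$. The space $\cF^+$ is defined likewise with the radius $R+1$.
\end{definition}

For fixed $\beta$, the Fourier coefficients of the kernels of $W$ are continuous on $\cF$. This is seen by testing on sums of plane waves multiplied by independent variables $\xi(f)$. Set
\[
\Omega=2\pi/\beta,\qquad E=e_\Omega,\qquad N(\psi)=\bar\psi E\psi .
\]

\begin{theorem}\label{analytic}
Replace $V$ by $V+\zeta N$ in \eqref{cavity}. There exists $\epsilon_0>0$ such that the formal series $\cR$ converges for complex $U,\zeta$ and $W\in\cF$ with $|U|+|\zeta|+\|W\|<\epsilon_0$. It defines a uniformly bounded analytic map into $\cF^+$. Likewise $\cR'(W)=F'\circ g'$, where $F'\circ g\in\cF^+$ is uniformly bounded and analytic.
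\end{theorem}

\begin{proof}
We use the tree formula for Gaussian cumulants (\cite{BK}, see \cite{AR} for fermions):
\begin{equation}\label{tree}
\langle F_1;\dots;F_n\rangle(\phi)=\sum_T\int dp_T(t)\int\prod_{\{i,j\}\in T}\!\Delta_{ij}\ \prod_{i=1}^nF_i(\phi+\psi_i)\,d\mu_{t\otimes\mathsf C}(\psi_1,\dots,\psi_n).
\end{equation}
Here the $F_i$ are even, $T$ runs over the trees on $\{1,\dots,n\}$, $p_T$ is a probability measure on real positive semidefinite matrices $t$ with unit diagonal, and $\Delta_{ij}$ contracts one leg of $F_i$ with one leg of $F_j$ by means of $\mathsf C$.

Consider first $\widetilde V(\phi)=\log\int e^{(V+\zeta N)(\phi+\psi)}d\mu_c(\psi)$. The moments of $d\mu_{t\otimes c}$ are time ordered correlations of creation and annihilation operators of norm $1$, in the Gibbs state of a number operator. By H\"older's inequality for traces, they are bounded by $1$ (see \cite{PS}, \cite{BP}). There are $n^{n-2}$ trees, at most $C^n$ ways to choose the legs, and the kernel of $c$ is $O(e^{-\operatorname{dist}(\tau,\beta\mathbb{Z})})$. Hence the term of order $n$ in $\widetilde V$ is a polynomial \eqref{polynomial} of degree at most $4n$, whose kernels, weighted by $1+\max|s_i|$, have total mass at most $C^n(|U|+|\zeta|)^n$. By Lemma \ref{algebra}, the series converges for small $U,\zeta$ and
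\[
\sup\nolimits_{\|\Phi\|<3R}\|\nabla\widetilde V(\Phi)\|\le C(|U|+|\zeta|).
\]

Now let $W=F\circ g$. Under $d\mu_g$, the pair $(\psi,g\psi)$ has covariance $\mathsf C(g)+\operatorname{diag}(c,0)$. Thus $\cR(W)=F'\circ g$ with
\[
F'(\phi)=\log\int e^{F^\sharp(\phi+\psi^1,\,g\phi+\psi^2)}\,d\mu_{\mathsf C(g)}(\psi^1,\psi^2),
\quad F^\sharp(\psi^1,\psi^2)=\widetilde V(\psi^1)+F(\psi^2).
\]
Expand $F'$ into cumulants and apply \eqref{tree}. Writing $t$ as a Gram matrix of unit vectors, we realize the $\psi_i$ as pairs of fields $\Psi_i$ of norm at most $\gamma$. If $\|\Phi\|<R+1$, then, by \eqref{theta} and \eqref{radius}, the point $\Phi_i=(\Phi,g\Phi)+\Psi_i$ lies in the product of the balls of radii $3R$ and $R$, at distance at least $1$ from its boundary. Cauchy's inequality and polarization give
\[
\|D^p\nabla F^\sharp(\Phi_i)\|\le C^{p+1}p!\,\delta,\qquad\delta=|U|+|\zeta|+\|W\|.
\]
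The gradient with respect to $\phi$ falls on one vertex, which we take as the root of $T$. Up to signs, the integrand is then computed from the leaves to the root by
\[
Y_i=D^{p_i}\nabla F^\sharp(\Phi_i)\,[\,\mathsf C(g)Y_{j_1},\dots,\mathsf C(g)Y_{j_{p_i}}],
\]
where $j_1,\dots,j_{p_i}$ are the children of $i$. Every $Y_j$ is odd and antiperiodic, so that Proposition \ref{multiplier} applies. By Corollary \ref{gaussian}, each rooted tree contributes at most $(C\delta)^n\prod p_i!$. There are $(n-1)!/\prod p_i!$ rooted trees with given $p_i$, and at most $4^n$ sequences $(p_i)$. After division by $n!$, the term of order $n$ has therefore norm at most $(C\delta)^n$ in $\cF^+$. The same bounds hold for the multilinear terms, which thus extend to the completion. For $\cR'$, use $\mathsf C(g')$ instead of $\mathsf C(g)$.
\end{proof}

For $0\le r\le3$, let $\cF_r$ be the space of functionals with scalar coefficients and with the parity of $r$, completed for the norm $\|W\|_r=\|\vartheta_1\cdots\vartheta_rW\|$. Any other choice of $r$ generators gives the same norm, and $\|W\|_{r+2}\le C\|W\|_r$.

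\begin{corollary}\label{graded}
If $U$ and $W\in\cF_0$ are small and $p\le3$, $r_1+\dots+r_p\le3$, then
\begin{equation}\label{cumulant}
\|D^p\cR(W)[K_1,\dots,K_p]\|_{r_1+\dots+r_p}\le C\prod\|K_i\|_{r_i}.
\end{equation}
On the other hand, if $r,r'\ge1$ and $r+r'\le3$, then
\begin{equation}\label{product}
\|KK'\|_{r+r'}\le C\beta\,\|K\|_r\|K'\|_{r'}.
\end{equation}
\end{corollary}

\begin{proof}
For \eqref{cumulant}, multiply the $K_i$ by disjoint sets of generators and apply Cauchy's inequality to Theorem \ref{analytic}. For \eqref{product}, let $K=F\circ g$ and $|S|=r$. Up to signs,
$\vartheta_SF(\Phi)=\int_0^1ds\int_0^\beta\Phi\cdot\vartheta_S\nabla F(s\Phi)\,d\tau$.
This constant function has no component in $\cX_0$. Thus its norm in $\cX$ is at most $C\beta\|K\|_r$. We conclude by the Leibniz rule and Lemma \ref{algebra}.
\end{proof}

\section{Equilibrium states for the Hubbard model on $\T$}

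From now on $\zeta=0$. The \textit{type} of a polynomial is the character by which it transforms under time translations and under the phase rotations of the two spin components. A limit of polynomials of a given type is said to have that type. A functional is \textit{invariant} if it has trivial type and is symmetric under the exchange of spins. The map $\cR$ preserves invariant functionals.

The derivative of $\cR$ at $U=0$, $W=0$ is an operator $L_0$. In terms of $F$, where $W=F\circ g$, its powers are given by
\begin{equation}\label{free}
L_0^nF(\phi)=\int F(g^n\phi+\psi)\,d\mu_{g_n}(\psi).
\end{equation}
Let $PF$ be the part of degree at most $2$ of $\int F(\phi+\psi)\,d\mu_{g_\infty}(\psi)$.

\begin{lemma}\label{shortrange}
On each $\cF_r$, $P$ is a bounded projection which commutes with $L_0$, and $L_0W=W\circ g$ on its range. Moreover
\[
\|L_0^n(1-P)\|\le C\begin{cases}q^{-4n/3}&\text{if $r$ is even},\\ q^{-n}&\text{if $r$ is odd},\end{cases}
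\]
and $\|L_0^n\|\le Cq^{-2n/3}$ if $r$ is even.
\end{lemma}

\begin{proof}
Gaussian integration changes a polynomial of degree at most $2$ by a constant, and $g_\infty=g^3+g^2g_\infty$. This gives the algebraic assertions. By Corollary \ref{gaussian}, the gradient of $\int F(\phi+\psi)\,d\mu_{g_n}$ is bounded by $\|W\|$ on the unit ball, for $n\le\infty$. Thus $P$ is bounded. By \eqref{theta} and Cauchy's inequality, the part of degree at least $p$ of \eqref{free} has norm at most $C\theta^{pn}\|W\|$, for $p=2,3,4$. It remains to notice that $L_0^n(1-P)=(1-P)L_0^n$ and that $1-P$ annihilates the terms of degree at most $2$.
\end{proof}

Define finite subsets $S_n$ of a branch as follows. For $n\le0$, $S_n$ is empty. For $n\ge1$, it consists of the root, of a copy of $S_{n-1}$ in the first subbranch, and of copies of $S_{n-2}$ in the other ones. Fix an edge of $\T$, called \textit{central}, and let $\Lambda_n$ be the union of the copies of $S_n$ on its two sides. Then $\Lambda_n\uparrow\T$. The functionals $W_n$ of the sets $S_n$ satisfy
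\begin{equation}\label{fibonacci}
W_n=\cR\bigl(W_{n-1}+(q-1)W_{n-2}\bigr),\qquad W_0=W_{-1}=0.
\end{equation}

\begin{prop}\label{fixed}
For complex $|U|<U_0$, the $W_n$ are analytic in $U$ and converge in $\cF_0$, uniformly, to an invariant solution of $W_*=\cR(qW_*)$. Moreover $\|W_*\|_{\cF^+}\le C|U|$.
\end{prop}

\begin{remark}
With balls instead of the sets $S_n$, the quadratic part would be multiplied at each step by $qg^2$, which has modulus $1$ at $\omega=\pm0$. Mixing two depths damps this oscillation.
\end{remark}

\begin{proof}
Regard \eqref{fibonacci} as a map on pairs of invariant functionals. Its derivative at the origin, for $U=0$, is
$\mathbf L=\left(\begin{smallmatrix}L_0&(q-1)L_0\\1&0\end{smallmatrix}\right)$.
The entries of $\mathbf L^n$ are combinations of the powers $L_0^m$ with $m\ge\frac{n-1}2$, the coefficient of $L_0^m$ being at most $q^m$. By Lemma \ref{shortrange}, they are $O(q^{-n/6})$ on $\ker P$. On the range of $P$, $\mathbf L$ is the multiplication by the matrix obtained by replacing $L_0$ by $g^2$. Its eigenvalues solve $x^2=g^2(x+q-1)$. If $|x|\ge1$, then
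\[
|x|^2\le q^{-1}|x+q-1|\le|x|,
\]
which forces $x=1$ and $qg^2=1$. This does not happen, even for $\omega=\pm0$ or $\omega=\infty$. Hence the matrix has spectral radius less than $1$ as a matrix over $\cM$, an algebra which does not depend on $\beta$. By Proposition \ref{multiplier}, $\mathbf L^n$ decays exponentially, uniformly in $\beta$. Thus $\mathbf L$ is a strict contraction for a uniformly equivalent norm. By Theorem \ref{analytic}, the nonlinear map is a contraction of a small ball if $U$ is small, and it moves the origin by $O(U)$. The bound in $\cF^+$ follows from the fixed point equation.
\end{proof}

\begin{theorem}\label{states}
Let $-U_0<U<U_0$ and $\beta\ge1$. Then $\varrho_{\beta,\Lambda_n}$ converges weakly to a $\beta$--KMS state $\varrho_\beta$ of \eqref{H}, which is invariant under automorphisms of $\T$, gauge transformations and spin rotations. Every limit point of $\varrho_\beta$ as $\beta\to\infty$ is a ground state with the same symmetries.
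\end{theorem}

\begin{proof}
The Fourier coefficients of the correlations at the root of a branch with interaction in $S_m$ are real analytic in $U$. They have the same Taylor series as those of $e^{\Gamma+W_m}$. Hence both coincide on $(-U_0,U_0)$. These correlations are bounded by $1$. By Proposition \ref{fixed}, they converge weakly$^*$ in $L^\infty$ as $m\to\infty$.

Let $B$ be a finite subtree containing the central edge. For large $n$, we have $B\subset\Lambda_n$, and each branch attached to $B$ meets $\Lambda_n$ in a copy of some $S_m$, with $n-m$ bounded. If the hopping terms between $B$ and these branches are removed, the KMS state becomes a product. Restore these terms by a Dyson series. The expectation of an observable in $B$ is then a quotient of two series, which converge uniformly in $n$, and the denominator is bounded from below. Here the bounds may depend on $\beta$ and $B$. Each term is an integral of a fixed bounded function against root correlations of the branches. Thus the expectation converges, and its limit is given by a formula which involves only $W_*$ and the graph $B$.

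Given a local observable and an automorphism, choose $B$ so large that it supports the observable and that both $B$ and its image contain the central edge. Invariance follows. The other symmetries are inherited from $\varrho_{\beta,\Lambda_n}$, and the remaining assertions were recalled in Section 2.
\end{proof}

\section{Quasiparticles for the Hubbard model on $\T$}\label{quasi}

Let $L$ and $Q$ be the first and second derivatives of $\cR$ at $qW_*$. When $N$ occurs as an argument, it stands for the derivative with respect to $\zeta$. The operator $L$ preserves types, and $L-L_0=O(U)$ as an operator from $\cF$ to $\cF^+$. By Lemma \ref{shortrange},
\begin{equation}\label{even}
\|L^nK\|_2\le C\,q^{-n/2}\,\|K\|_2 .
\end{equation}
If $K$ and $K'$ have nontrivial types, their expectations vanish at $\eta=0$. The definition of cumulants then gives
\begin{equation}\label{leibniz}
L(KK')=LK\cdot LK'+Q(K,K').
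\end{equation}
Identities of this kind hold for formal series of polynomials, and they extend by continuity thanks to Theorem \ref{analytic} and Corollary \ref{graded}.

Fix $\omega_0>0$ such that $|g(\omega)|\ge q^{-2/3}$ for $0<|\omega|\le\omega_0$. For a Matsubara frequency in this range, set
\[
A^0_\omega(\eta)=\int_0^\beta\bar\eta_\uparrow e_\omega\,d\tau,\qquad
B^0_\omega(\eta)=\int_0^\beta e_{-\omega}\,\eta_\uparrow\,d\tau .
\]
Their norms in $\cF_1$ and $\cF_3$ are comparable to $1$. Consider the functionals in $\cF_1$ or $\cF_3$ which have the type of $A_\omega^0$. There the range of $P$ is spanned by $A^0_\omega$, and $L_0A^0_\omega=g(\omega)A^0_\omega$. By Lemma \ref{shortrange} and analytic perturbation theory, $L$ has a simple eigenvalue and an eigenvector
\[
z(\omega)=g(\omega)+O(U),\qquad A_\omega=A^0_\omega+O(U)\quad\text{in }\cF_1,
\]
which are analytic in $U$, and $L^n=O(q^{-5n/6})$ on the complementary spectral subspace. The eigenvalue is the same in $\cF_3$. We denote by $\ell_\omega$ the left eigenvector, which is uniformly bounded on $\cF_3$ and normalized by $\ell_\omega(A_\omega)=1$. The eigenvector $B_\omega$ is defined in the same way.

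\begin{prop}\label{green}
Let $U$ be real and let $G_\beta$ be the Green function of $\varrho_\beta$. For Matsubara frequencies $|\omega|\le\omega_0$,
\begin{equation}\label{asymptotics}
G_\beta(\omega;d)=b(\omega)\,\frac{z(\omega)^{d+1}}{1-z(\omega)^2}+O(q^{-5d/6}),\qquad b(\omega)=1+O(U).
\end{equation}
Moreover $z(-\omega)=\overline{z(\omega)}$. The relation $LB_\omega=z(\omega)B_\omega$ holds for real and complex $U$.
\end{prop}

\begin{proof}
Let $x$ be an endpoint of the central edge and let $y$ be at distance $d$ from $x$. Add $\vartheta_1A^0_\omega(\psi_y)$ to the interaction in $\Lambda_n$ and apply \eqref{cavity} along the path from $y$ to $x$. The Green function is the coefficient of $\vartheta_1A^0_\omega(\eta)$ in the resulting functional. As before, this formal identity is exact by analyticity. Letting $n\to\infty$, we see that $G_\beta(\omega;d)$ is the coefficient of $A^0_\omega$ in
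\[
D\cR'\bigl((q+1)W_*\bigr)\,L^dA^0_\omega .
\]
For $U=0$, this coefficient is $g'g^d$. Hence \eqref{asymptotics} follows from the spectral decomposition of $L$. The same Green function can be computed from the source $B^0_\omega$. Thus the two eigenvalues agree for real $U$, and by analyticity for complex $U$. Finally $G_\beta(-\omega;d)=\overline{G_\beta(\omega;d)}$ by \eqref{spectral}.
\end{proof}

In view of \eqref{resolvent}, set $\lambda(\omega)=z(\omega)^{-1}+q\,z(\omega)$. For $U=0$, we have $\lambda(\omega)=i\omega-\mu$. The next result shows that the interaction produces no damping at the Fermi level.

\begin{prop}\label{ward}
For large $\beta$, real $|U|<U_0$ and Matsubara frequencies $0<\omega\le\omega_0$,
\[
\bigl|\Im\lambda(\tfrac\pi\beta)\bigr|\le\tfrac C\beta,\qquad
\lambda(\omega)-\lambda(\tfrac\pi\beta)=i\,(\omega-\tfrac\pi\beta)\,(1+O(U)).
\]
\end{prop}

\begin{proof}
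We allow complex $U$ until the end. Define
\[
\cD W=\frac d{d\epsilon}\Big|_{\epsilon=0}W(e^{\epsilon E}\eta_\sigma,\,e^{-\epsilon E}\bar\eta_\sigma).
\]
By \eqref{g}, the commutator $[g^{-1},E]=i\Omega E-q[g,E]$ is bounded on fields. Hence so are $g^{-1}Eg$ and $gEg^{-1}$. It follows that $\cD\Gamma=\bar\eta[g,E]\eta$ is bounded in $\cF$ and, by Cauchy's inequality, that $\cD$ is bounded from $\cF^+$ to $\cF$.

The interaction $V$ is unchanged by the above substitution. Conjugating the covariance changes it to first order by $[g,E]=-g[g^{-1},E]g$. This amounts to inserting the vertex $-\bar\psi[g^{-1},E]\psi=q\cD\Gamma-i\Omega N$. We obtain the Ward identity
\[
\cD\bigl(\Gamma+\cR(W)\bigr)=D\cR(W)\,[\,q\,\cD\Gamma+\cD W-i\Omega N\,],
\]
first for formal series of polynomials and then for small $W\in\cF^+$. Set $Y=\cD(\Gamma+W_*)$. Evaluating this identity at $qW_*$ and differentiating it there in the direction $A_\omega$, we get
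\begin{align}
(1-qL)\,Y&=-i\Omega\,LN,\label{ward1}\\
(z(\omega)-L)\,\cD A_\omega&=Q(A_\omega,\,qY-i\Omega N).\label{ward2}
\end{align}
This is legitimate because $A_\omega=z(\omega)^{-1}LA_\omega$ equals $A_\omega^0+O(U)$ for the larger radius as well.

Consider first \eqref{ward1}. Write $\omega_\pm=\pm\pi/\beta$ and $z_\pm=z(\omega_\pm)$. Let $A_\uparrow=A_{\omega_+}$ and $B_\uparrow=B_{\omega_-}$, and let $A_\downarrow,B_\downarrow$ be their images under the exchange of spins. Set
\[
X=\beta^{-1}\sum\nolimits_\sigma A_\sigma B_\sigma .
\]
By Corollary \ref{graded} and \eqref{leibniz}, we have in $\cF_2$
\begin{equation}\label{quasimode}
\|X\|_2\le C,\qquad LX=z_+z_-X+O(\beta^{-1}).
\end{equation}
Both $X$ and $Y$ belong to the subspace of $\cF_2$ formed by the spin symmetric functionals of the type of $N$. For $K$ in this subspace, $PK=\bar\eta\,mE\,\eta$ for some multiplier $m$, and we set $\mathfrak s(K)=m(\omega_+)$. Testing on $\vartheta_3e_{\omega_-}$ shows that $|\mathfrak s(K)|\le C\|K\|_2$.

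The operator $L_0$ multiplies $m(\omega)$ by $g(\omega)g(\omega-\Omega)$, and thus preserves $\ker\mathfrak s$. Except for $\omega=\omega_+$, the two frequencies $\omega$ and $\omega-\Omega$ have the same sign. Let $\tilde g\in\cM$ be obtained by translating by $\Omega$, on each half line, the analytic continuation of $g$ from that half line. Then $\tilde g\to g$ in $\cM$ as $\beta\to\infty$. Therefore $1-qg\tilde g$ has a uniformly bounded inverse in $\cM$ for large $\beta$. On the other hand, $1-qL_0$ is invertible on $\ker P$ by Lemma \ref{shortrange}. Consequently $\|K\|_2\le C\|(1-qL_0)K\|_2$ on $\ker\mathfrak s$. For small $U$, we deduce
\begin{equation}\label{coercive}
\|K\|_2\le C\|(1-qL)K\|_2,\qquad|\mathfrak s((1-qL)K)|\le C|U|\,\|K\|_2\qquad(K\in\ker\mathfrak s).
\end{equation}
Furthermore $\mathfrak s(X)=1+O(U)$ by \eqref{product}, and
\[
\mathfrak s(Y)=g(\omega_+)-g(\omega_-)+O(U)=-2i\,q^{-1/2}\sin k_0+O(|U|+\beta^{-1}).
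\]
Hence $Y=\kappa X+K$ with $\mathfrak s(K)=0$ and $C^{-1}\le|\kappa|\le C$. Set $\delta=1-qz_+z_-$. By \eqref{ward1} and \eqref{quasimode},
\[
\kappa\,\delta\,X+(1-qL)K=O(\beta^{-1})\quad\text{in }\cF_2.
\]
By \eqref{coercive}, $\|K\|_2\le C|\delta|+C/\beta$ and $|\delta|\le C|U|\,\|K\|_2+C/\beta$. For small $U$, we conclude that
\begin{equation}\label{first}
|1-qz_+z_-|\le C/\beta,\qquad\|Y-\kappa X\|_2\le C/\beta .
\end{equation}

Let us turn to \eqref{ward2}, with $0<\omega<\omega'=\omega+\Omega\le\omega_0$. Write $\ell=\ell_{\omega'}$. Since $\cD A^0_\omega=-A^0_{\omega'}$, we have $\ell(\cD A_\omega)=-1+O(U)$. Apply $\ell$ to \eqref{ward2} and use \eqref{cumulant} and \eqref{first}:
\begin{equation}\label{difference}
|z(\omega)-z(\omega')|\le\frac C\beta\Bigl(1+\sum\nolimits_\sigma|\ell\,Q(A_\omega,A_\sigma B_\sigma)|\Bigr).
\end{equation}
We claim that the last sum is bounded. The formula for the cumulant of a product reads
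\[
Q(A_\omega,A_\sigma B_\sigma)=D^3\cR(qW_*)[A_\omega,A_\sigma,B_\sigma]
+z_-\,Q(A_\omega,A_\sigma)\,B_\sigma-z_+\,Q(A_\omega,B_\sigma)\,A_\sigma .
\]
No constant is lost here. Indeed $Q(A_\omega,A_\sigma)$ has nonzero charge and $Q(A_\omega,B_\sigma)$ has frequency $\omega-\omega_-\ne0$, so that both have nontrivial type. The first term is bounded in $\cF_3$ by \eqref{cumulant}. The other two have the form $KJ$, where $\|K\|_2\le C$, $\|J\|_1\le C$ and $LJ=z_\pm J$. By \eqref{leibniz},
\[
z(\omega')\,\ell(KJ)=z_\pm\,\ell(LK\cdot J)+\ell\,Q(K,J).
\]
Iterate this relation. As $|z_\pm/z(\omega')|\le q^{1/3}$, the remainder tends to $0$ for fixed $\beta$, by \eqref{product} and \eqref{even}. Thus
\[
|\ell(KJ)|\le C\sum_{n\ge0}q^{n/3}\,\|Q(L^nK,J)\|_3\le C\sum_{n\ge0}q^{-n/6},
\]
which proves the claim.

Summing \eqref{difference}, we see that $(\lambda(\omega)-\lambda(\omega_+))/(i(\omega-\omega_+))$ is uniformly bounded. It is analytic in $U$ and equal to $1$ at $U=0$. By Schwarz's lemma, it is $1+O(U)$. Finally, for real $U$, we have $z_-=\overline{z_+}$ and $\Im\lambda(\omega_+)=(q-|z_+|^{-2})\Im z_+$, which is $O(\beta^{-1})$ by \eqref{first}.
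\end{proof}

We can now let the temperature tend to zero.

\begin{theorem}\label{main}
Let $-U_0<U<U_0$ and let $\varrho$ be a limit point of $\varrho_\beta$ as $\beta\to\infty$. There exists $k_F=k_0+O(U)$ in $(0,\pi)$ such that, uniformly for $0<\omega<\omega_0$ and $0\le k\le\pi$,
\begin{equation}\label{pole}
\widehat G(\omega,k)=\frac{b(\omega)}{i\omega\,u(\omega)+2\sqrt q\,(\cos k_F-\cos k)}+O(1),
\qquad b,u=1+O(U).
\end{equation}
The occupation function $n(k)$ has a version which is continuous for $k\ne k_F$, and
\[
n(k_F-0)-n(k_F+0)=Z,\qquad Z=\lim_{\omega\to+0}\frac{b(\omega)}{u(\omega)}\ge1-C|U|>0 .
\]
Moreover $Z<1$ if $U\ne0$.
\end{theorem}

\begin{proof}
Choose a sequence $\beta\to\infty$ along which $\varrho_\beta\to\varrho$ and $\lambda(\pi/\beta)$ converges. By Proposition \ref{ward}, the limit is real. It equals $-\mu+O(U)$, and we write it as $2\sqrt q\cos k_F$. Given $\omega$, approximate it by Matsubara frequencies and extract a subsequence along which $b$ and $z$ converge. Then $G(\omega;d)$ satisfies \eqref{asymptotics}, with
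\[
z^{-1}+qz=2\sqrt q\cos k_F+i\omega\,u(\omega),\qquad u(\omega)=1+O(U).
\]
As $G(\omega)$ is bounded on $\ell^2(\T)$, its kernel is square summable. This forces $|z|<q^{-1/2}$. Now \eqref{pole} follows from \eqref{symbol} and \eqref{resolvent}, which show also that $\widehat G(\omega,k)$ is continuous in $k$.

The moments of $\mathsf M$ are kernels of finite range, so that the moments of $\nu_k$ are polynomials in $\cos k$. In particular the $\nu_k$ form a tight family. They are determined by their Stieltjes transforms $\widehat G(\omega,k)$ for $0<\omega<\omega_0$. Hence they extend to a weakly continuous family on $[0,\pi]$, with the same formulas for moments and transforms. Since $\nu_k(\{0\})=\lim_{\omega\to+0}i\omega\,\widehat G(\omega,k)$, we deduce from \eqref{pole} that
\[
\nu_k(\{0\})=0\quad(k\ne k_F),\qquad
Z:=\nu_{k_F}(\{0\})=\lim_{\omega\to+0}\frac{b(\omega)}{u(\omega)}=1+O(U).
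\]
By \eqref{occupation}, $n(k)=\nu_k((-\infty,0))$, and this function is continuous for $k\ne k_F$.

It remains to follow the atom as $k$ crosses $k_F$. For small $t>0$, define $k_\pm$ by $2\sqrt q(\cos k_F-\cos k_\pm)=\pm t$. Consider the images of $\nu_{k_\pm}$ under $\varepsilon\mapsto\varepsilon/t$, and let $\tilde\nu_\pm$ be their vague limits along a common sequence $t\to0$. By \eqref{pole}, for every $w>0$,
\[
\int\frac{\tilde\nu_\pm(d\varepsilon)}{iw+\varepsilon}=\lim t\,\widehat G(tw,k_\pm)=\frac Z{iw\pm v(w)}\,,
\]
where $v(w)$ is a limit point of $1/u(tw)$. It is the same for both signs, and $|v(w)-1|\le\frac12$. Letting $w\to\infty$, we see that both measures have mass $Z$. By the Cauchy--Schwarz inequality, every probability measure $\nu$ satisfies
\[
\Im\Bigl(\int\frac{\nu(d\varepsilon)}{iw+\varepsilon}\Bigr)^{-1}\ge w,
\]
with equality only for a Dirac measure. Applied to $\tilde\nu_\pm/Z$, this gives $\pm\Im v(w)\ge0$. Therefore equality holds and $\tilde\nu_\pm=Z\delta_{\pm v}$ with $\frac12\le v\le\frac32$. It follows that
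\[
\nu_{k_\pm}\bigl(\pm[\tfrac t4,2t]\bigr)\to Z\quad\text{as }t\to0.
\]
On the other hand, $\nu_{k_\pm}$ converges weakly to $\nu_{k_F}$, whose atom at $0$ has mass exactly $Z$. No other mass can therefore accumulate at $0$, and we obtain
\[
n(k_F+0)=\nu_{k_F}((-\infty,0)),\qquad n(k_F-0)=\nu_{k_F}((-\infty,0))+Z .
\]

Finally, let $\bar n=\varrho(n_{x\downarrow})$. This is the mean of $n(k)$ for the Plancherel measure, and so $0<\bar n<1$. With $h=-\mathbb{A}-\mu$, we have $[a_{x\uparrow},H]=(ha_\uparrow)_x+Un_{x\downarrow}a_{x\uparrow}$. Hence the first two moments of $\mathsf M$ are $h+U\bar n$ and $h^2+2U\bar nh+U^2\bar n$. Every $\nu_k$ has thus variance $U^2\bar n(1-\bar n)$. If $U\ne0$, then $\nu_{k_F}$ is not a Dirac measure, and $Z<1$.
\end{proof}

\end{document}
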